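\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\tran{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{defn*}{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Stable algorithms find only wide\\ and unfrozen clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost all solutions of the symmetric Ising perceptron are isolated, yet efficient algorithms find solutions. Baldassi, Ingrosso, Lucibello, Saglietti, and Zecchina proposed that algorithms succeed by reaching rare, wide clusters. We prove a form of this hypothesis for every stable algorithm, a class that includes Lipschitz algorithms and polynomials of degree $o(N)$. With high probability, if such an algorithm finds a solution $\sigma$, then an arbitrarily small fixed relaxation of the constraints places $\sigma$ in a connected cluster of exponential size that contains $-\sigma$. Solutions with this property are exponentially rare. The connectivity statement holds at every density for a general class of symmetric constraint satisfaction problems, including NAE-SAT. We also prove, for the same algorithms, the conjecture that frozen solutions are hard to find. This holds for random $k$-SAT, graph coloring, and every other sparse model with independent constraints and no trivial constant solution. The proofs use neither the overlap gap property nor a planted model.
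\end{abstract}

\section{Introduction}

The \emph{symmetric Ising perceptron}~\cite{APZ19} asks for binary weights that store a collection of random patterns. Let $\Sigma_N=\{\pm1\}^N$, let $m=\lfloor\alpha N\rfloor$ for a fixed density $\alpha>0$, and let $X=G/\sqrt N$, where $G$ is an $m\times N$ matrix of independent standard Gaussians. The solution space at threshold $\kappa>0$ is
\[
S_\kappa=\{\sigma\in\Sigma_N:\|X\sigma\|_\infty\le\kappa\}.
\]
Each row of $X$ is one constraint, so this is a random constraint satisfaction problem (CSP).

We write $\dist$ for Hamming distance. A \emph{path} is a sequence in $\Sigma_N$ whose consecutive terms are at distance one. Two points are \emph{joined in} a set $R$ if some path between them stays in $R$. The \emph{clusters} of $R$ are the classes of this relation.

\subsection{Structure of the solution space and algorithms}

Two structural phenomena have long been blamed for the hardness of random CSPs. The first is \emph{clustering}: the solutions fall into small pieces separated by high barriers~\cite{AC08}. The second is \emph{freezing}: a linear number of variables take the same value throughout a piece~\cite{ZK07,Mol18}.

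The perceptron shows that this belief cannot be about typical solutions. Perkins and Xu~\cite{PX21} and Abbe, Li, and Sly~\cite{ALS21} proved that at every density below capacity, a typical solution is at linear distance from all others. This is a strong form of a prediction of Krauth and M\'ezard~\cite{KM89}. Nevertheless, polynomial-time algorithms find solutions at small densities~\cite{BS20,ALS22}.

The belief may still be right about the solutions that algorithms return. In that form it consists of two conjectures.
\begin{enumerate}
\item[(W)] Efficient algorithms for the perceptron end in rare, wide clusters, which are exponentially large and extend across the cube~\cite{BIL15,BDLZ20}.
\item[(F)] Efficient algorithms for sparse random CSPs do not find frozen solutions, apart from algebraic methods such as Gaussian elimination~\cite{ZK07,ZM08,MPR16,BRS19}.
\end{enumerate}
The main open problem of~\cite{PX21} is to understand (W) and what it means for the link between structure and tractability. We prove versions of both conjectures for all stable algorithms.

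\subsection{Previous results}

Isolation of typical solutions was recently extended to general perceptron models by Gong and Li~\cite{GL26}. Abbe, Li, and Sly~\cite{ALS22} showed that at small density there is a cluster of nearly maximal diameter, and that one particular algorithm finds it.

The work closest to ours is that of Gong, Huang, Li, and Sellke~\cite{GHLS26}. They showed that in the half-space perceptron a stable algorithm locates a linearly isolated solution with probability at most $0.84233+o(1)$. The bound improves to $o(1)$ if the algorithm almost always finds some solution. For the symmetric model their argument covers isolation radii up to $\sqrt N/\log^2N$. Li and Schoenbach~\cite{LS26} proved that online algorithms find isolated solutions with probability $o(1)$. These results give the output a nearby solution. They do not say that its cluster is wide, and they do not treat sparse models.

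Most hardness results for stable algorithms use the overlap gap property~\cite{GS17,BH21,GKPX22}. Huang and Sellke~\cite{HS25} extended this method to polynomials of degree $o(N)$, and showed that they cannot find gapped local optima of the Sherrington--Kirkpatrick model. Huang, Sellke, and Sun~\cite{HSS26} determined the exact power of Lipschitz algorithms for perceptron models in terms of ultrametric trees of near-solutions. Such hardness arguments compare the outputs on a family of correlated instances, and they need a model-specific estimate that forbids some pattern of overlaps. They do not identify the cluster containing a given output. Whether clustering can itself serve as a barrier is discussed in~\cite{Gam25}.

For sparse models, freezing of typical solutions is proved in~\cite{Mol18,MR13}. To our knowledge the evidence for (F) has been experimental, or limited to special models and algorithms such as sequential local algorithms on XORSAT~\cite{Yun24}.

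\subsection{Main results}

An instance is a list of $m$ independent, identically distributed constraints. An \emph{algorithm} is a measurable map $\cA$ from an instance $X$ and an independent seed $\omega$ to an assignment of the $N$ variables. Its running time is unrestricted, and we usually omit $\omega$ from the notation.

\begin{defn*}
Let $X'$ be obtained from $X$ by replacing one uniformly chosen constraint with an independent copy. The \emph{sensitivity} of $\cA$ is
\[
s(\cA)=\E\dist\big(\cA(X,\omega),\cA(X',\omega)\big).
\]
The algorithm is \emph{stable} if $s(\cA)=o(N)$.
\end{defn*}

This is a variant of the average sensitivity of~\cite{VY21}. Every algorithm has $s(\cA)\le N$, so stability asks only for an improvement on the trivial bound.

\begin{remark}
Let $f$ be an $\R^N$-valued function of the instance. Round each coordinate to $\pm1$ with an independent uniform threshold in $[-1,1]$. The resulting algorithm satisfies $s(\cA)^2\le N\,\E\|f(X)-f(X')\|_2^2$. If $f=\sum_{T\subseteq[m]}f_T$ is the Hoeffding decomposition over the constraints, then
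\[
\E\|f(X)-f(X')\|_2^2=\frac2m\sum_T|T|\,\E\|f_T\|_2^2 .
\]
Hence polynomials of degree $o(N)$ with $\E\|f\|_2^2=O(N)$ are stable. A Hermite polynomial of degree $d$ involves at most $\min(d,m)$ rows of $G$. So the same formula covers $O(1)$-Lipschitz functions of $G$, and also the bounded functions of~\cite{GHLS26}, which move by $o(\sqrt N)$ under Gaussian noise of variance $\omega(\log N/N)$. On sparse instances, local algorithms of bounded radius have $s(\cA)=O(1)$.
\end{remark}

Our first result is the version of (W). An event holds \emph{with high probability} if its probability is $1-o(1)$ as $N\to\infty$.

\begin{theorem}\label{thm:perceptron}
Let $\alpha>0$ and $0<\kappa<\kappa'$. There is $\delta>0$ such that for every stable algorithm $\cA$, the following holds with high probability. Every $\sigma\in S_\kappa$ with $\dist(\sigma,\cA(X))\le\delta N$ lies in a cluster of $S_{\kappa'}$ that contains $-\sigma$ and has at least $2^{\delta N}$ elements.
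\end{theorem}

Nothing is assumed about the success probability of $\cA$. The cluster has diameter $N$, and it contains points at every distance from $\sigma$, however close $\kappa'$ is to $\kappa$. This is the substance of the theorem: the lower bound on the size comes from the gap $\kappa'-\kappa$ alone. The next statement shows that such solutions are subdominant.

\begin{prop}\label{prop:rare}
For all $\alpha,\kappa>0$ there are $\kappa'>\kappa$ and $c>0$ such that, with high probability, at most $e^{-cN}\E|S_\kappa|$ points $\sigma\in S_\kappa$ are joined to $-\sigma$ in $S_{\kappa'}$.
\end{prop}

Below capacity $|S_\kappa|=e^{o(N)}\E|S_\kappa|$ with high probability (\cite[Theorem 2]{PX21}, under an analytic assumption; see also~\cite{ALS21}). So stable algorithms are confined to an exponentially small fraction of the solutions.

Theorem~\ref{thm:perceptron} follows from a general principle. A \emph{symmetric CSP} consists of a nonempty compact set $U=-U\subset\R$ and an $m\times N$ random matrix $X$ with independent, identically distributed rows. We assume:
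\begin{enumerate}
\item[(H0)] The law of a row is unchanged when any one entry is negated.
\item[(H1)] The rows satisfy $\sup_N\E\|X_1\|_2^4<\infty$.
\item[(H2)] For every $\eps>0$ there is $\delta>0$ such that, with high probability, $\|Xv\|_2\le\eps\sqrt m$ for all $v\in[-1,1]^N$ with at most $\delta N$ nonzero entries.
\end{enumerate}
A \emph{solution} is a point $\sigma\in\Sigma_N$ with $X\sigma\in U^m$. With $d_2$ denoting Euclidean distance, the set of approximate solutions is
\[
S^\eps(X)=\{\sigma\in\Sigma_N:d_2(X\sigma,U^m)\le\eps\sqrt m\}.
\]

The perceptron is the case $U=[-\kappa,\kappa]$, and (H2) holds because $\|X\|_{\rm op}=O(1)$ with high probability. For a sparse example, let each row have $k$ random signs in uniformly random positions. Then (H2) follows from Cauchy--Schwarz, since the squared degrees of the variables sum to $O(N)$ with high probability. Suitable sets $U$ give $k$-NAE-SAT, $k$-XORSAT for even $k$, and $2$-in-$4$-SAT. In these models a point of $S^\eps$ violates $O(\eps^2N)$ constraints.

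\begin{theorem}\label{thm:wide}
Fix a symmetric CSP, a density $\alpha>0$, and $\eps>0$. There is $\delta>0$ such that for every stable algorithm $\cA$, with high probability every solution $\sigma$ with $\dist(\sigma,\cA(X))\le\delta N$ is joined to $-\sigma$ in $S^\eps(X)$.
\end{theorem}

Thus stable algorithms do not find solutions that are separated from their antipodes by an energy barrier of linear height. If with high probability every solution is so separated, then every stable algorithm has success probability $o(1)$. This criterion involves a single instance, and it needs no rate of convergence.

For (F) we need no symmetry and no relaxation. A \emph{sparse CSP} is given by integers $q,k\ge2$ and a random function $\psi:[q]^k\to\{0,1\}$, whose law does not depend on $N$. Each constraint applies an independent copy of $\psi$ to a uniformly random $k$-tuple of distinct variables, and is satisfied if the value is $1$. We assume that no constant assignment is a trivial solution:
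\begin{equation}\label{eq:nontrivial}
\gamma_0:=\min_{c\in[q]}\P\big(\psi(c,\dots,c)=0\big)>0 .
\end{equation}
This covers $k$-SAT, NAE-SAT, XORSAT, and the coloring of graphs and hypergraphs. A variable is \emph{$\ell$-frozen} in a solution $\sigma$ if all solutions within distance $\ell$ of $\sigma$ give it the same value. Variables that are frozen in the sense of~\cite{Mol18,MR13} have this property.

\begin{theorem}\label{thm:frozen}
Fix a sparse CSP and $\alpha,\theta>0$. Let $r=o(N)$ be a sequence of positive integers, and let $\cA$ be an algorithm with $s(\cA)=o(r)$. With high probability, no solution within distance $r$ of the output of $\cA$ has $\theta N$ or more $4r$-frozen variables.
\end{theorem}

In particular, fix $\iota,\theta>0$. No stable algorithm comes within distance $o(N)$ of a solution with $\theta N$ variables that are $\iota N$-frozen, except with probability $o(1)$.

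For example, in $k$-XORSAT with $k\ge3$ above the $2$-core threshold, with high probability every solution has this property for some $\iota,\theta>0$~\cite{AM15,IKKM15}. So all stable algorithms fail beyond the density at which leaf removal stops working. Gaussian elimination still succeeds there, up to the satisfiability threshold. Hence Theorem~\ref{thm:frozen} would be false if stability were replaced by polynomial running time.

\subsection{Overview of the techniques}

Theorem~\ref{thm:wide} rests on an observation in the spirit of the Borsuk--Ulam theorem. Negating a row of $X$ leaves the solution set unchanged. Negating a column relabels it. Negating all rows gives the same matrix as negating all columns. Now negate the rows one at a time, and then restore the original matrix one column at a time. If an algorithm succeeded and moved only slightly at every step, its relabeled outputs would all solve one instance, and would lead from $\sigma$ to $-\sigma$.

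A stable algorithm need not behave in this way. It may fail on most inputs, and it may jump somewhere on every such loop. The loop has $\Theta(N)$ steps, so a union bound is useless. It is also closed, so the correlation inequalities for Markov chains in~\cite{HS25} do not apply.

We therefore split the variables into a bounded number of blocks, and let every row take a separate sign on each block. When the signs of one block vary, the outputs remain approximate solutions of a fixed instance. By the edge-isoperimetric inequality, most successful outputs lie in $e^{o(N)}$ components of that instance. Fixing the component for every block leaves a set of sign patterns of density $e^{-o(N)}$ on which the algorithm never changes component. Reverse hypercontractivity then finds an approximate copy of the loop inside this set. This is done in Section~\ref{sec:wide}.

In Section~\ref{sec:exact} we use discrepancy bounds to turn a path of approximate solutions of the perceptron into a path in $S_{\kappa'}$. The idea of spending a margin to connect nearby solutions comes from~\cite{ALS22}.

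In Section~\ref{sec:frozen} we prove Theorem~\ref{thm:frozen}. As in~\cite{GHLS26}, we look at the solutions in a small ball around the output. If they share many frozen variables, one more constraint destroys them all with constant probability. We show that the time at which a small ball loses its last solution cannot be predicted this precisely. The reason is related to Wilson's lower bound on the critical window of $k$-SAT~\cite{Wil02}.

\subsection{Extensions and future work}

Our results leave parts of both conjectures open.

\medskip
1. Theorem~\ref{thm:wide} uses the symmetry $U=-U$. We do not know the right notion of a wide cluster for the half-space perceptron, where the antipode of a solution is not a solution.

2. Theorem~\ref{thm:perceptron} relaxes $\kappa$ to $\kappa'$. Without a relaxation one should not expect connectivity by single flips, since a small change to the output could make many constraints tight.

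3. Theorem~\ref{thm:frozen} concerns variables that stay frozen beyond the scale of the sensitivity. It says nothing about variables that are frozen only under single flips.

\medskip
Finally, one can ask for a converse.

\begin{question}
Suppose that for every $\kappa'>\kappa$, with high probability some cluster of $S_{\kappa'}$ contains an antipodal pair. Is there, for every $\kappa'>\kappa$, a stable algorithm that finds a point of $S_{\kappa'}$?
\end{question}

\section{A path to the antipode}\label{sec:wide}

We write $\odot$ for the entrywise product, and $\sigma_J$ for the vector that equals $\sigma$ on $J$ and vanishes elsewhere. The \emph{$r$-components} of a set $R\subseteq\Sigma_N$ are the components of the graph on $R$ that links points at distance at most $r$.

Let $Q=(\Sigma_m)^K$, with elements $h=(h^1,\dots,h^K)$, and let $\mu$ denote the uniform measure on any cube. Let $h^{(i,a)}$ be $h$ with the $a$-th entry of $h^i$ negated. For $F:Q\to\Sigma_N$ put
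\[
I(F)=\sum_{i\le K}\sum_{a\le m}\E_{h\sim\mu}\dist\big(F(h),F(h^{(i,a)})\big).
\]
Theorem~\ref{thm:wide} will follow from two lemmas about $Q$.

\begin{lemma}\label{lem:coherent}
Let $F:Q\to\Sigma_N$ and $r,p>0$. For $i\le K$ and $h\in Q$, let $R_i(h)\subseteq\Sigma_N$ be a set that does not depend on $h^i$. Let $\cG\subseteq Q$ have $\mu(\cG)\ge p$. Suppose that for each $h\in\cG$ we are given a point $\sigma(h)\in\bigcap_iR_i(h)$ with $\dist(\sigma(h),F(h))\le r$.

Then there is $\cG'\subseteq\cG$ with
\[
\mu(\cG')\ge\frac p2\,2^{-2KI(F)/(pr)}
\]
and the following property. If $h,h'\in\cG'$ differ only in their $i$-th component, then $\sigma(h)$ and $\sigma(h')$ lie in the same $4r$-component of $R_i(h)$.
\end{lemma}

\begin{lemma}\label{lem:box}
Fix $K,T\ge1$ and $\eta\in(0,1)$. Let $v_0,\dots,v_T\in\Sigma_m$ with $v_0=\1$, and let $\cG'\subseteq Q$ have $\mu(\cG')\ge e^{-o(m)}$. For large $m$ there are vectors $h^i_t\in\Sigma_m$, for $i\le K$ and $0\le t\le T$, such that
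\[
\dist(h^i_t,\,v_t\odot h^i_0)\le\eta m\ \text{ for all }i,t,
\qquad\text{and}\qquad
\prod_{i=1}^K\{h^i_0,\dots,h^i_T\}\subseteq\cG'.
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:wide}]
Let $\eps_0=\eps/5$. By (H2) we can choose $\delta\in(0,1)$ so that with high probability
\begin{equation}\label{eq:sparse}
\|Xv\|_2\le\eps_0\sqrt m\quad\text{for all $v\in[-1,1]^N$ with at most $4\delta N$ nonzero entries.}
\end{equation}
Call a solution $\sigma$ of $X$ \emph{trapped} if it is not joined to $-\sigma$ in $S^\eps(X)$. Suppose that the theorem fails. Then there is $p>0$ such that for infinitely many $N$, with probability at least $p$, the matrix $X$ satisfies~\eqref{eq:sparse} and has a trapped solution within distance $\delta N$ of $\cA(X)$. We work along these $N$, and we set $K=\lceil1/\delta\rceil$.

\medskip\noindent\emph{Step 1: a family of instances.}
Assign each variable independently and uniformly to one of $K$ blocks $J_1,\dots,J_K$, and put $y^j(\sigma)=X\sigma_{J_j}$. For $h\in Q$, define the matrix $X(h)$ by $X(h)_{al}=h^j_aX_{al}$ for $l\in J_j$. Thus
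\[
X(h)\sigma=\sum_{j=1}^Kh^j\odot y^j(\sigma).
\]
Let $F(h)=\cA(X(h),\omega)$.

For now let $h$ be uniform, and let $X$, $\omega$, $h$ and the partition be independent. By (H0), given $h$ and the partition, $X(h)$ has the law of $X$. Hence $(X(h),\omega)$ has the law of $(X,\omega)$ and is independent of the partition.

Let $\mathcal B$ be the event that $X(h)$ satisfies~\eqref{eq:sparse} and has a trapped solution within distance $\delta N$ of $F(h)$. Then $\P(\mathcal B)\ge p$. On $\mathcal B$, let $\sigma(h)$ be the lexicographically first such solution. It is a function of $(X(h),\omega)$.

Condition on $(X(h),\omega)$, with $\mathcal B$ occurring, and write $\sigma=\sigma(h)$. Then
\[
h^j_a\,y^j(\sigma)_a=\sum_{l}X(h)_{al}\,\sigma_l\,\1\{l\in J_j\}
\]
is a sum of independent terms. Its mean is $(X(h)\sigma)_a/K$, which is bounded because $U$ is compact. Its fourth central moment is at most $3\|X(h)_a\|_2^4$. By (H1) we get $\E[\1_{\mathcal B}\sum_j\|y^j(\sigma(h))\|_4^4]=O(m)$.

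Call a point $\tau\in\Sigma_N$ \emph{tame} if $\|y^j(\tau)\|_4^4\le Mm$ for every $j$. By Markov's inequality we can choose the constant $M$ so that, with probability at least $3p/4$, the event $\mathcal B$ occurs and $\sigma(h)$ is tame. Call $h$ \emph{good} if this happens and every block has at most $2\delta N$ elements. For large $N$, the probability that $h$ is good is at least $p/2$.

The matrices $X(h)$ and $X(h^{(i,a)})$ both have the law of $X$, and they agree outside row $a$. Compare each of them with the matrix in which row $a$ is replaced by an independent copy. The triangle inequality gives $\E\,I(F)\le2Km\,s(\cA)$.

Let $\cG\subseteq Q$ be the set of good $h$. We have $\mu(\cG)\ge p/4$ with probability at least $p/4$, and $I(F)>16Km\,s(\cA)/p$ with probability at most $p/8$. So we may fix $X$, $\omega$ and the partition such that
\begin{equation}\label{eq:fixed}
\mu(\cG)\ge p/4\qquad\text{and}\qquad I(F)=o(mN).
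\end{equation}
The rest of the proof is deterministic. Applying~\eqref{eq:sparse} to $X(h)$ for one good $h$ gives
\begin{equation}\label{eq:block}
\|y^i(\tau)\|_2\le\eps_0\sqrt m\qquad\text{for all $i\le K$ and $\tau\in\Sigma_N$.}
\end{equation}

\medskip\noindent\emph{Step 2: a box of good instances.}
Define
\[
R_i(h)=\Big\{\tau\text{ tame}:\ d_2\Big(\sum_{j\ne i}h^j\odot y^j(\tau),\,U^m\Big)\le\eps_0\sqrt m\Big\}.
\]
This set does not depend on $h^i$. By~\eqref{eq:block}, it contains $\sigma(h)$ whenever $h$ is good. Apply Lemma~\ref{lem:coherent} with $r=\delta N$. By~\eqref{eq:fixed}, the resulting set $\cG'\subseteq\cG$ has $\mu(\cG')\ge e^{-o(m)}$.

Choose $\eta\in(0,1)$ with $2K(2\eta M)^{1/4}\le\eps_0$, and let $T=\lceil2/\eta\rceil$. Choose $v_0=\1,v_1,\dots,v_T=-\1$ in $\Sigma_m$ with consecutive terms at distance at most $\eta m$. Let $h^i_t$ be the vectors given by Lemma~\ref{lem:box}. We call their product set \emph{the box}, and we write $h_t=(h^1_t,\dots,h^K_t)$.

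Put $X^*=X(h_0)$, and write $\sigma\sim\tau$ if $\sigma$ and $\tau$ are joined in $S^\eps(X^*)$. Since $h_0$ is good, $X^*$ satisfies~\eqref{eq:sparse}. Flipping at most $4\delta N$ coordinates of $\sigma$ therefore moves $X^*\sigma$ by at most $2\eps_0\sqrt m$. Hence
\begin{equation}\label{eq:near}
\sigma,\tau\in S^{3\eps_0}(X^*)\ \text{ and }\ \dist(\sigma,\tau)\le4\delta N\qquad\Longrightarrow\qquad\sigma\sim\tau .
\end{equation}
For $e\in\{\pm1\}^K$, let $D_e$ be the isometry of $\Sigma_N$ that multiplies the coordinates in each block $J_j$ by $e_j$.

\begin{claim*}
Let $h,h'$ be points of the box that differ only in their $i$-th component. Suppose that $v\in\Sigma_m$ and $e\in\{\pm1\}^K$ satisfy
\[
\dist(h^j,\,e_jv\odot h^j_0)\le2\eta m\qquad\text{for all }j\ne i.
\]
Then $D_e\sigma(h)$ and $D_e\sigma(h')$ lie in $S^{3\eps_0}(X^*)$, and $D_e\sigma(h)\sim D_e\sigma(h')$.
\end{claim*}

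To prove the claim, let $\tau\in R_i(h)$. We have
\[
v\odot X^*D_e\tau=\sum_{j=1}^K(e_jv\odot h^j_0)\odot y^j(\tau).
\]
We compare this vector with $\sum_{j\ne i}h^j\odot y^j(\tau)$. The term $j=i$ has norm at most $\eps_0\sqrt m$, by~\eqref{eq:block}. For $j\ne i$ the two sign vectors differ in at most $2\eta m$ entries. By Cauchy--Schwarz and tameness, the two $j$-th terms then differ in norm by at most $2(2\eta m)^{1/4}(Mm)^{1/4}$. The total difference is at most $2\eps_0\sqrt m$.

The set $U^m$ is invariant under multiplication by $v$, so $D_eR_i(h)\subseteq S^{3\eps_0}(X^*)$. Since the box lies in $\cG'$, the points $\sigma(h)$ and $\sigma(h')$ lie in one $4\delta N$-component of $R_i(h)$. The claim now follows from~\eqref{eq:near}.

\medskip\noindent\emph{Step 3: negating the rows.}
Go from $h_t$ to $h_{t+1}$ by changing one component at a time. At every stage, each component $h^j$ is within distance $2\eta m$ of $v_t\odot h^j_0$. The claim with $v=v_t$ and $e=\1$ gives $\sigma(h_t)\sim\sigma(h_{t+1})$. Therefore
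\begin{equation}\label{eq:out}
\sigma(h_0)\sim\sigma(h_T).
\end{equation}

\medskip\noindent\emph{Step 4: returning by columns.}
For $0\le i\le K$ let
\[
g_i=(h^1_0,\dots,h^i_0,h^{i+1}_T,\dots,h^K_T),
\]
and let $e(i)\in\{\pm1\}^K$ have its first $i$ entries equal to $+1$ and the others equal to $-1$. Put $\tau_i=D_{e(i)}\sigma(g_i)$.

Recall that $h^j_T$ is within distance $\eta m$ of $-h^j_0$. So the claim applies to the pair $g_{i-1},g_i$ with $v=\1$, both for $e=e(i-1)$ and for $e=e(i)$. It shows that $\tau_{i-1}$ and $D_{e(i)}\sigma(g_{i-1})$ lie in $S^{3\eps_0}(X^*)$, and that $D_{e(i)}\sigma(g_{i-1})\sim\tau_i$. The first two points differ only on $J_i$, so~\eqref{eq:near} gives $\tau_{i-1}\sim\tau_i$. Therefore
\begin{equation}\label{eq:back}
-\sigma(h_T)=\tau_0\sim\tau_K=\sigma(h_0).
\end{equation}

The set $S^\eps(X^*)$ is invariant under negation, so~\eqref{eq:out} gives $-\sigma(h_0)\sim-\sigma(h_T)$. With~\eqref{eq:back} we obtain $-\sigma(h_0)\sim\sigma(h_0)$. This is a contradiction, because $\sigma(h_0)$ is a trapped solution of $X^*$.
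\end{proof}

\subsection{Proof of Lemma~\ref{lem:coherent}}

We use the edge-isoperimetric inequality~\cite{Har64}. For $B\subseteq\Sigma_m$, with $z^{(a)}$ denoting $z$ with its $a$-th entry negated, it states that
\begin{equation}\label{eq:harper}
\sum_{a\le m}\E_z\big|\1_B(z)-\1_B(z^{(a)})\big|\ge2\mu(B)\log_2\frac1{\mu(B)} .
\end{equation}

Fix $i$, and fix all components of $h$ except $h^i$. This fixes the set $R_i(h)$. For each of its $4r$-components $C$, define a function of $h^i$ by
\[
w_C=\min\Big\{1,\ \Big(2-\frac{\dist(F(h),C)}r\Big)_+\Big\}.
\]
Distinct components are more than $4r$ apart, so at most one $w_C$ is positive at any point. Consequently
\begin{equation}\label{eq:lip}
\sum_C\big|w_C(h)-w_C(h^{(i,a)})\big|\le\frac2r\dist\big(F(h),F(h^{(i,a)})\big).
\end{equation}

Let $b_C=\P_{h^i}(w_C=1)$ and $B_C=\P_{h^i}(w_C>0)$. Then $\sum_CB_C\le1$. Number the components $1,2,\dots$ in order of decreasing $B_C$, breaking ties by a fixed rule. The number $n(C)$ given to $C$ satisfies $n(C)B_C\le1$.

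For $0<t<1$, the set $\{w_C>t\}$ has measure between $b_C$ and $B_C$. Apply~\eqref{eq:harper} to this set and integrate over $t$ to get
\[
\sum_{a\le m}\E_{h^i}\big|w_C(h)-w_C(h^{(i,a)})\big|\ge2b_C\log_2n(C).
\]

For $h\in\cG$, let $n_i(h)$ be the number of the component $C$ that contains $\sigma(h)$. For that component we have $w_C(h)=1$. Sum the last display over $C$ and use~\eqref{eq:lip}. Then average over the other components of $h$ and sum over $i$. The result is
\[
\E_h\Big[\1_{\cG}(h)\sum_{i\le K}\log_2n_i(h)\Big]\le\frac{I(F)}r .
\]

By Markov's inequality, on a subset of $\cG$ of measure at least $p/2$, every $n_i(h)$ is at most $2^{2I(F)/(pr)}$. On this subset the vector $(n_1(h),\dots,n_K(h))$ takes at most $2^{2KI(F)/(pr)}$ values. Let $\cG'$ be the part on which it takes its most frequent value. If $h,h'\in\cG'$ differ only in component $i$, they have the same set $R_i$ and the same numbering of its components. Since $n_i(h)=n_i(h')$, the points $\sigma(h)$ and $\sigma(h')$ lie in the same component. \qed

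\subsection{Proof of Lemma~\ref{lem:box}}

Let $\xi\in\Sigma_m$ have independent entries, each equal to $-1$ with probability $\eta/4$. Let $\rho=1-\eta/2$, and let $P_\rho f(z)=\E f(z\odot\xi)$ be the noise operator. Borell's reverse hypercontractive inequality~\cite{Bor82,MORSS06} states that $\|P_\rho f\|_{b}\ge\|f\|_{a}$ when $f\ge0$, $b\le a<1$, and $\rho^2\le(1-a)/(1-b)$. Its case $b=0$ gives, for every nonempty $B\subseteq\Sigma_m$,
\begin{equation}\label{eq:borell}
\E_z\log P_\rho\1_B(z)\ge\frac{\log\mu(B)}{1-\rho^2}.
\end{equation}

Let $z$ be uniform in $\Sigma_m$, and let $\xi_0,\dots,\xi_T$ be independent copies of $\xi$. Consider the random tuple $u_t=v_t\odot z\odot\xi_t$, for $0\le t\le T$. Put $L=(T+1)/(1-\rho^2)\ge1$. By Jensen's inequality and~\eqref{eq:borell},
\begin{equation}\label{eq:one}
\P(u_0,\dots,u_T\in B)=\E_z\prod_{t=0}^TP_\rho\1_B(v_t\odot z)\ge\mu(B)^{L}.
\end{equation}

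Let $(h^i_t)_{0\le t\le T}$, for $i\le K$, be independent copies of this tuple. We claim that for every $W\subseteq(\Sigma_m)^K$,
\begin{equation}\label{eq:many}
\P\Big(\prod_{i\le K}\{h^i_0,\dots,h^i_T\}\subseteq W\Big)\ge\mu(W)^{L^K}.
\end{equation}
We use the convexity argument for complete partite hypergraphs~\cite{Erd64}. The case $K=1$ is~\eqref{eq:one}. For $K>1$, let
\[
W^*=\{g\in(\Sigma_m)^{K-1}:(g,h^K_t)\in W\text{ for all }t\}.
\]
Applying~\eqref{eq:one} to each section of $W$ and then using convexity gives $\E\,\mu(W^*)\ge\mu(W)^L$. By induction and convexity again, the probability in~\eqref{eq:many} is at least $\E\big[\mu(W^*)^{L^{K-1}}\big]\ge\mu(W)^{L^K}$.

For $W=\cG'$, the bound~\eqref{eq:many} is $e^{-o(m)}$. By Hoeffding's inequality, the probability that one of the $K(T+1)$ noise vectors has more than $\eta m/2$ negative entries is at most $K(T+1)e^{-\eta^2m/8}$. For large $m$ this is smaller. So there is an outcome in which the box lies in $\cG'$ and every noise vector has at most $\eta m/2$ negative entries. In that outcome $\dist(h^i_t,v_t\odot h^i_0)\le\eta m$ for all $i$ and $t$. \qed

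\section{From approximate solutions to solutions}\label{sec:exact}

In this section $X=G/\sqrt N$ and $U=[-\kappa,\kappa]$. The letter $C$ denotes constants that depend only on $\alpha$. For $0<x\le1$ let $\Delta(x)=\sqrt x\log(e^2/x)$. This function is increasing and tends to $0$ at $0$. It also satisfies
\begin{equation}\label{eq:Delta}
\sum_{j\ge0}\Delta\big((2/3)^jx\big)\le C\Delta(x),\qquad \Delta(x')\le\sqrt{x'/x}\,\Delta(x)\quad\text{for }x\le x'\le1 .
\end{equation}
Theorem~\ref{thm:perceptron} follows from Theorem~\ref{thm:wide} and the next two lemmas.

\begin{lemma}\label{lem:connect}
With high probability, for every $b>0$, any two points of $S_b$ at distance $s\ge1$ are joined in $S_{b+C\Delta(s/N)}$.
\end{lemma}

\begin{lemma}\label{lem:repair}
For every $\gamma\in(0,1)$ there is $\eps>0$ such that the following holds with high probability. For every $\sigma\in S^\eps(X)$ and every $I\subseteq[N]$ with $|I|\le\eps N$, there is $\tau\in S_{\kappa+\gamma}$ with $\dist(\sigma,\tau)\le\gamma N$ and $\tau_I=\sigma_I$.
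\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:perceptron}]
Choose $\gamma<1/3$ with $\gamma+C\Delta(3\gamma)\le\kappa'-\kappa$. By Lemma~\ref{lem:connect}, any two points of $S_{\kappa+\gamma}$ at distance at most $3\gamma N$ are joined in $S_{\kappa'}$. Take $\eps$ from Lemma~\ref{lem:repair}, and then $\delta$ from Theorem~\ref{thm:wide}.

Let $\sigma\in S_\kappa$ be within distance $\delta N$ of $\cA(X)$. There is a path from $\sigma$ to $-\sigma$ in $S^\eps(X)$. Use Lemma~\ref{lem:repair} to replace each interior point of this path by a point of $S_{\kappa+\gamma}$ within distance $\gamma N$. Consecutive points are now at distance at most $2\gamma N+1\le3\gamma N$. Hence $\sigma$ is joined to $-\sigma$ in $S_{\kappa'}$.

For the size of the cluster, fix a set $I$ of $\lceil\delta N\rceil$ coordinates. After decreasing $\delta$, we have $|I|\le\min(\eps,\gamma)N$, and by (H2) every modification of $\sigma$ on $I$ lies in $S^\eps(X)$. Lemma~\ref{lem:repair} turns each modification into a point of $S_{\kappa+\gamma}$ with the same values on $I$, at distance at most $2\gamma N$ from $\sigma$. These $2^{|I|}$ distinct points are all joined to $\sigma$ in $S_{\kappa'}$.
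\end{proof}

\subsection{Proof of Lemma~\ref{lem:connect}}

Both lemmas use the following halving statement.

\begin{lemma}\label{lem:halve}
With high probability, for every $\sigma\in\Sigma_N$ and every nonempty $J\subseteq[N]$, there is $J'\subseteq J$ with $|J'|=\lfloor|J|/2\rfloor$ and
\[
\|X(2\sigma_{J'}-\sigma_J)\|_\infty\le C\Delta(|J|/N).
\]
\end{lemma}

\begin{proof}
We have $\P(\chi^2_s\ge x)\le2^{s/2}e^{-x/4}$. There are at most $(eN/s)^s$ subsets of $[N]$ of size $s$, and $(eN/s)^s\ge eN$ for $1\le s\le N$. A union bound shows that with high probability, for all rows $a$ and all nonempty $J$,
\begin{equation}\label{eq:rows}
\sum_{l\in J}X_{al}^2\le20\,\frac{|J|}N\log\frac{eN}{|J|}.
\end{equation}

We use the partial coloring theorem of Lovett and Meka~\cite{LM15}, in the form obtained from it by compactness. Let $w_1,\dots,w_m\in\R^t$, let $x_0\in[-1,1]^t$, and let $c\ge0$ satisfy $me^{-c^2/16}\le t/16$. Then there is $x\in[-1,1]^t$ with at least $t/2$ entries equal to $\pm1$ and $|\langle w_a,x-x_0\rangle|\le c\|w_a\|_2$ for all $a$.

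Split $J$ into pairs, leaving out one element if $|J|$ is odd. Let $W$ be the matrix with one column $\sigma_lX_{\cdot l}-\sigma_{l'}X_{\cdot l'}$ for each pair $(l,l')$. By~\eqref{eq:rows}, a row of $W$ restricted to any $t$ columns has squared norm at most $C(t/N)\log(eN/t)$.

Start from $x=0$, and apply the partial coloring theorem repeatedly to the entries of $x$ that are not yet $\pm1$. When $t$ entries remain, take $c^2=16\log(16(m+N)/t)$. That round changes $Wx$ by at most $C\Delta(t/N)$ in each coordinate, and it at least halves $t$. By~\eqref{eq:Delta}, we end with a sign vector $x$ satisfying $\|Wx\|_\infty\le C\Delta(|J|/N)$.

From each pair $(l,l')$, put $l$ in $J'$ if the sign of the pair is $+1$, and put $l'$ in $J'$ otherwise. Then $X(2\sigma_{J'}-\sigma_J)$ equals $Wx$, apart from the contribution of the unpaired element. By~\eqref{eq:rows}, that contribution is at most $C\Delta(1/N)$ in each coordinate.
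\end{proof}

To prove Lemma~\ref{lem:connect}, let $\sigma,\tau\in S_b$ differ on a set $J$ of size $s$. If $s=1$ there is nothing to prove. Otherwise take $J'$ from Lemma~\ref{lem:halve}, and let $\nu=\sigma-2\sigma_{J'}$. Then
\[
X\nu=\tfrac12(X\sigma+X\tau)-X(2\sigma_{J'}-\sigma_J),
\]
so $\nu\in S_{b+C\Delta(s/N)}$. Its distances from $\sigma$ and from $\tau$ are both at most $2s/3$. Repeat the construction for the pairs $(\sigma,\nu)$ and $(\nu,\tau)$, and continue until consecutive points are adjacent. Every point produced lies in $S_{b'}$, where $b'=b+C\sum_{j\ge0}\Delta((2/3)^js/N)$. The lemma follows from~\eqref{eq:Delta}. \qed

\subsection{Proof of Lemma~\ref{lem:repair}}

We first show that there is a constant $\theta>0$ such that with high probability
\begin{equation}\label{eq:gordon}
\|X^\tran\lambda\|_1\ge\tfrac12\sqrt N\quad\text{for all }\lambda\in\Lambda:=\{\lambda\in\R^m:\|\lambda\|_2=1,\ \|\lambda\|_1\le\theta\sqrt N\}.
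\end{equation}
Let $g\in\R^N$ and $g'\in\R^m$ be standard Gaussian vectors. Gordon's inequality~\cite{Gor85} states that for compact sets $\Lambda$ and $Y$ of unit vectors,
\[
\E\min_{\lambda\in\Lambda}\max_{y\in Y}\lambda^\tran Gy\ \ge\ \E\max_{y\in Y}\langle g,y\rangle-\E\max_{\lambda\in\Lambda}\langle g',\lambda\rangle .
\]
Take $Y=\Sigma_N/\sqrt N$. The inner maximum on the left is then $\|X^\tran\lambda\|_1$, and the first term on the right is $\sqrt{2N/\pi}$. For $\lambda\in\Lambda$ and $u>0$ we have $\langle g',\lambda\rangle\le u\theta\sqrt N+\|(|g'|-u)_+\|_2$. Choosing $u$ large and then $\theta$ small makes the last expectation at most $\sqrt N/5$. The min-max is a $1$-Lipschitz function of $G$, so~\eqref{eq:gordon} follows from Gaussian concentration.

From now on we assume~\eqref{eq:gordon}, \eqref{eq:rows}, the conclusion of Lemma~\ref{lem:halve}, and $\|X\|_{\rm op}\le C$. Let $t\in(0,\gamma]$ be small in terms of $\gamma$, and let $\eps$ be small in terms of $t$ and $\gamma$.

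\medskip\noindent\emph{A fractional solution.}
We claim that $\|Xx\|_\infty\le\kappa+\gamma/2$ for some $x$ of the form
\[
x=(1-t)\sigma+ty,\qquad y\in[-1,1]^N,\quad y_I=\sigma_I .
\]
If not, the separation theorem gives a unit vector $\lambda$ with $\langle\lambda,Xx\rangle>(\kappa+\gamma/2)\|\lambda\|_1$ for all such $x$. Since $\sigma\in S^\eps(X)$, we have
\[
(1-t)\langle\lambda,X\sigma\rangle\le\kappa\|\lambda\|_1+\eps\sqrt m .
\]
Outside $I$, choose $y_l$ to have the sign opposite to $(X^\tran\lambda)_l$ and modulus one. Then $\langle\lambda,Xy\rangle\le-\|X^\tran\lambda\|_1+C\sqrt{\eps N}$. Combining the three inequalities gives
\[
\frac\gamma2\|\lambda\|_1+t\|X^\tran\lambda\|_1\le C\sqrt{\eps N}.
\]
For small $\eps$ this forces $\lambda\in\Lambda$, and it then contradicts~\eqref{eq:gordon}. This proves the claim.

\medskip\noindent\emph{Rounding.}
Write $x=\sigma-2\sigma\odot v$. Then $v\in[0,t]^N$ and $v_I=0$. We round $v$ one binary digit at a time, as in~\cite{LSV86}. First round every entry down to a multiple of $2^{-N}$. By~\eqref{eq:rows}, this changes $Xx$ by $o(1)$ in each coordinate.

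For $j=N,N-1,\dots,1$, suppose that all entries of $v$ are multiples of $2^{-j}$ in $[0,1]$, and that $\sum_lv_l\le tN$. Let $J$ be the set of entries that are odd multiples. Then $|J|\le\min(1,2^jt)N$. If $J$ is nonempty, take $J'$ from Lemma~\ref{lem:halve}, add $2^{-j}$ to $v$ on $J'$, and subtract $2^{-j}$ on $J\setminus J'$.

The entries are now multiples of $2^{1-j}$ in $[0,1]$. Their sum has not increased, and zero entries have not moved. By~\eqref{eq:Delta}, each coordinate of $Xx$ has changed by at most
\[
2^{1-j}\,C\Delta\big(\min(1,2^jt)\big)\le C2^{-j/2}\Delta(t).
\]
The total change is at most $C\Delta(t)+o(1)$, which is less than $\gamma/2$ for small $t$. At the end $v\in\{0,1\}^N$ has at most $tN$ ones, none of them in $I$. The point $\tau=\sigma-2\sigma\odot v$ has the required properties. \qed

\subsection{Proof of Proposition~\ref{prop:rare}}

This is the first moment calculation of~\cite{PX21}, with two thresholds. Let $Z_1,Z_2$ be standard Gaussians with correlation $1-2\beta$. Put
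\[
p=\P(|Z_1|\le\kappa),\qquad q(\beta,\kappa')=\P(|Z_1|\le\kappa,\ |Z_2|\le\kappa').
\]
A path from $\sigma$ to $-\sigma$ contains a point at distance $\lfloor\beta N\rfloor$ from $\sigma$. So the expected number of $\sigma\in S_\kappa$ that are joined to $-\sigma$ in $S_{\kappa'}$ is at most
\[
\E|S_\kappa|\cdot\exp\Big(N\Big[H(\beta)+\alpha\log\frac{q(\beta,\kappa')}p+o(1)\Big]\Big),
\]
where $H$ is the binary entropy function in natural logarithms.

Write $Z_2=(1-2\beta)Z_1+2\sqrt{\beta(1-\beta)}\,Z'$, with $Z'$ independent of $Z_1$. For small $\beta$, the conditions $\kappa-\sqrt\beta\le Z_1\le\kappa$ and $Z'\ge2$ imply $Z_2>\kappa$. Hence $p-q(\beta,\kappa)\ge c_\kappa\sqrt\beta$ for some $c_\kappa>0$. Since $H(\beta)=o(\sqrt\beta)$, the exponent is negative for some small $\beta$ when $\kappa'=\kappa$. By continuity it is negative for some $\kappa'>\kappa$. Markov's inequality completes the proof. \qed

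\section{Frozen variables}\label{sec:frozen}

Fix a sparse CSP. For $z\in[q]^N$, let $\pi(z)$ be the probability that $z$ satisfies a random constraint. A random constraint involves any given variable with probability $k/N$, so
\begin{equation}\label{eq:pi}
|\pi(z)-\pi(z')|\le k\dist(z,z')/N .
\end{equation}
Theorem~\ref{thm:frozen} will follow from an anti-concentration bound for the time at which a small ball loses its last solution.

\begin{lemma}\label{lem:death}
Let $z\in[q]^N$ have $\pi=\pi(z)>0$, and let $B$ be any set of assignments within distance $\ell$ of $z$. Let $c_1,c_2,\dots$ be independent random constraints, and let $B_t$ be the set of points of $B$ that satisfy $c_1,\dots,c_t$. For every $L\ge1$,
\[
\P(B_L\ne\emptyset,\ B_{L+1}=\emptyset)\le\frac{k\ell}{\pi N}+\frac1{\sqrt{\pi L}} .
\]
\end{lemma}

\begin{proof}
Let $\P^*$ be the law of $(c_1,\dots,c_{L+1})$ when one of these constraints, chosen uniformly, is conditioned to be satisfied by $z$. Its density with respect to $\P$ is $V/((L+1)\pi)$, where $V$ is the number of the constraints that $z$ satisfies. Under $\P$, the variable $V$ is binomial with parameters $L+1$ and $\pi$. So the density has variance at most $1/(\pi L)$, and the total variation distance between $\P^*$ and $\P$ is at most $1/\sqrt{\pi L}$.

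The set $B_{L+1}$ does not depend on the order of the constraints. So under $\P^*$ we may reveal the $L$ ordinary constraints first. With probability $\P(B_L\ne\emptyset)$, some $\tau\in B$ satisfies all of them. The conditioned constraint is satisfied by $z$. It is therefore satisfied by $\tau$, unless it involves one of the at most $\ell$ variables on which $\tau$ and $z$ differ. That event has probability at most $k\ell/(\pi N)$. Hence
\[
\P(B_{L+1}\ne\emptyset)\ge\P^*(B_{L+1}\ne\emptyset)-\frac1{\sqrt{\pi L}}\ge\P(B_L\ne\emptyset)-\frac{k\ell}{\pi N}-\frac1{\sqrt{\pi L}} .
\]
Since $B_{L+1}\subseteq B_L$, this proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:frozen}]
Let $\Phi$ be the instance, and let $\pi_0=q^{-1/\alpha}/2$. The expected number of solutions $\sigma$ with $\pi(\sigma)<\pi_0$ is at most $q^N\pi_0^m=o(1)$. So with high probability every solution has $\pi(\sigma)\ge\pi_0$.

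Choose integers $L\le m$ with $L\to\infty$ and $Ls(\cA)=o(r)$. Pick $L$ of the $m$ positions uniformly at random. Let $c_1,\dots,c_L$ be the constraints of $\Phi$ in these positions, and let $\Phi_0$ consist of the other constraints. Let $\Phi'$ be obtained from $\Phi$ by resampling the $L$ chosen constraints, and put $z=\cA(\Phi',\omega)$. Resampling them one at a time, in random order, gives
\[
\E\dist\big(z,\cA(\Phi,\omega)\big)\le Ls(\cA)=o(r).
\]
So with high probability $z$ is within distance $r$ of $\cA(\Phi,\omega)$.

Let $B$ be the set of solutions of $\Phi_0$ within distance $2r$ of $z$, and let $c_{L+1}$ be one more independent constraint. Given the positions, $\Phi'$ and $\omega$, the pair $(z,B)$ is determined and $c_1,\dots,c_{L+1}$ are independent random constraints. Lemma~\ref{lem:death} with $\ell=2r$ gives
\begin{equation}\label{eq:death}
\P\big(\pi(z)\ge\pi_0/2,\ B_L\ne\emptyset,\ B_{L+1}=\emptyset\big)=O\Big(\frac rN+\frac1{\sqrt L}\Big)=o(1).
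\end{equation}

Let $\mathcal F$ be the event that $\pi(z)\ge\pi_0/2$ and that some solution $\sigma$ of $\Phi$ with $\dist(\sigma,z)\le2r$ has at least $\theta N$ variables that are $4r$-frozen. By the first two paragraphs and~\eqref{eq:pi}, it suffices to prove that $\P(\mathcal F)=o(1)$.

On $\mathcal F$ we have $\sigma\in B_L$. Every point of $B_L$ is a solution of $\Phi$ within distance $4r$ of $\sigma$, so it agrees with $\sigma$ on the frozen variables. Hence there are a value $c\in[q]$ and a set of at least $\theta N/q$ variables on which every point of $B_L$ equals $c$.

The constraint $c_{L+1}$ is independent of everything else. By~\eqref{eq:nontrivial}, for large $N$, with probability at least $\gamma_0(\theta/2q)^k$ all of its variables lie in this set and its predicate rejects $(c,\dots,c)$. In that case $B_{L+1}=\emptyset$. So the left side of~\eqref{eq:death} is at least $\gamma_0(\theta/2q)^k\,\P(\mathcal F)$, and therefore $\P(\mathcal F)=o(1)$.
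\end{proof}

\end{document}
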